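# ERROR CONTROL AND OPTIMAL ADAPTIVITY FOR HELMHOLTZ PROBLEMS IN UNBOUNDED HETEROGENEOUS MEDIA, WITHOUT ABSORBING LAYERS

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the Helmholtz equation in exterior domains and waveguides whose coefficients tend to constants at an arbitrarily slow algebraic rate and need not be analytic. In general, such media have neither an exact perfectly matched layer nor an explicit Dirichlet-to-Neumann map. We show that neither is needed. Minimizing a suitably weighted least-squares functional over finite element functions that vanish outside a finite mesh gives approximations that converge to the outgoing solution. The discrete problem is Hermitian positive definite on every mesh. The functional is an a posteriori estimator for the whole error, truncation included. The upper bound is asymptotically constant-free, and it is fully explicit at all wavenumbers for star-shaped obstacles in radially monotone media. The exponent with which the truncation error decays is arbitrarily close to the best that any method can achieve. For exterior media that are smooth at infinity, an adaptive algorithm reduces the whole error at the best rate, up to $N^{-p/d}$, at which the solution and its flux can be approximated in a fixed bounded region.

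## 1. Introduction

Time-harmonic waves in an unbounded domain $\Omega\subset\mathbb R^d$, $d=2$ or $3$, are modeled by

$$-k^2nu-\nabla\cdot(A\nabla u)=f\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega,\qquad u\text{ outgoing}. \tag{1.1}$$

Finite element methods usually enforce the last condition with a Dirichlet-to-Neumann map or a perfectly matched layer (PML). Both require coefficients that are constant, separable or analytic outside a bounded set. A general medium must first be modified far away, and the resulting modeling error is invisible to the usual a posteriori estimators.

Chaumont-Frelet [6] proposed to avoid modeling errors by extending the discrete solution by zero and estimating its error in all of $\Omega$. For reaction-diffusion equations this works with arbitrary coefficients at infinity, and Chaumont-Frelet and Gantner [7] obtained optimal adaptive rates. The Helmholtz results of [6], however, rest on a PML and on homogeneous waveguide ends. Some absorption seems indispensable. Indeed, a Galerkin solution of (1.1) that vanishes on an artificial boundary satisfies $\operatorname{Im}\int f\overline{u_h}=0$, so it cannot converge to a solution that radiates energy.

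We show that this obstruction comes from the Galerkin method and not from the discrete spaces. To describe the results, let $\Omega$ be an exterior domain, and set $s=|x|$, $\hat x=x/s$ and $r=(1+s^2)^{1/2}$. Assume that (1.1) has at most one solution and that

$$|A-I|+|n-1|+s\,(|\nabla A|+|\nabla n|)\le M_0\,s^{-\mu}\qquad\text{for }s\ge R_0, \tag{1.2}$$

with $0<\mu\le1$. Fix $0<\varepsilon\le\nu$ with $\varepsilon+\nu<\mu$. For a function $v$ and a flux $\tau$ with bounded supports, let

$$\eta(v,\tau)^2:=\big\|r^{1/2-\nu}A^{-1/2}(\tau-A\nabla v)\big\|^2+k^{-2}\big\|r^{1/2+\varepsilon}\big(f+k^2nv+\nabla\cdot\tau+ik\hat x\cdot(\tau-A\nabla v)\big)\big\|^2 .$$

When an outgoing wave is cut off at radius $L$, the term containing $ik\hat x$ cancels the leading part of the second residual. The first residual has a weak weight, and $\eta\to0$ as $L\to\infty$. For an incoming wave there is no cancellation, and $\eta\to\infty$. The radiation condition is therefore built into the functional.

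Our first result is that every such pair satisfies

$$\Big(k^2\|r^{-t}(u-v)\|^2+\|r^{-t}A^{1/2}\nabla(u-v)\|^2\Big)^{1/2}\le(1+\Lambda k\beta)\,\eta(v,\tau),\qquad t\ge\tfrac12+\nu. \tag{1.3}$$

The norms are taken over all of $\Omega$, the constant $\Lambda$ is explicit, and $\beta$ is a stability constant of (1.1). The estimate has the following complements.

(i) The minimizer of $\eta$ over Lagrange and Raviart–Thomas elements exists on every finite mesh and converges to $u$. For $t>1/2+\nu$, the factor in (1.3) may asymptotically be replaced by $1$ (Theorem 3.6).

(ii) In three dimensions, $\beta\le\sqrt5/\varepsilon$ for all $k>0$ if the obstacle is star-shaped and the medium is radially monotone in a weighted sense (Theorem 4.3). In general, $\beta$ can be bounded by a finite computation (Remark 4.4).

(iii) Truncation at radius $L$ contributes $O(L^{\varepsilon-\nu})$ to $\eta$, and $\nu-\varepsilon$ may be arbitrarily close to $\mu$. No method can do better than $L^{-\mu}$ (Proposition 4.5).

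Estimate (1.3) and statement (i) also hold in the waveguides of [6], now with heterogeneous ends. They concern the whole error, whereas the asymptotically constant-free bound of [6] is restricted to a bounded region.

Our second result is Theorem 5.2, on exterior media that are smooth at infinity. We factor out an explicit phase and use elements of degree $p$ that grow towards infinity. Suppose that $u$ and its flux can be approximated at the rate $N^{-\alpha}$, $\alpha\le p/d$, in a fixed bounded region around the scatterer. Then an adaptive algorithm achieves $\eta\lesssim N^{-\alpha}$, where $N$ counts all the elements in the computation. Hence the unbounded part of the medium causes no loss in the rate, however small $\mu$ is.

To the best of our knowledge, neither a posteriori control of the whole error nor optimal rates were known for media of the form (1.2). The closest works are the following.

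- Ciraolo, Gargano and Sciacca [9, 10] minimize an integral Sommerfeld functional among exact solutions in a large ball, and allow a variable index at infinity. Our functional is instead *dual* to a Sommerfeld functional, which is what yields an error bound.
- Graded meshes and the extraction of an outgoing phase go back to Goldstein [14] and to infinite elements [1]. Zenginoğlu [25] treats Coulomb tails by compactification and observes convergence numerically.
- Adaptive PML methods [8] assume a homogeneous exterior. Guaranteed bounds for coercive exterior problems are given in [19].
- The radiation estimate on which we rely is of the type proved by Ikebe and Saitō [16]. Giving different weights to incoming and outgoing waves is standard in microlocal analysis, see [24] and the references therein. Our functional does this with local operators.
- In bounded domains, first-order least-squares methods [3] are known to be asymptotically exact [5], and their adaptive rates are studied in [4, 12].

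The results have some limitations. In standard norms, the local efficiency bound carries a larger weight than (1.3), so the two bounds match only on bounded sets. The rate theorem is proved for exterior domains only, and its constants depend on $k$. Its algorithm combines the estimator with a geometric refinement rule. We report no numerical experiments.

Section 2 fixes the notation. Section 3 derives the error estimates from a single radiation estimate, which Section 4 establishes for long-range media. Section 5 deals with optimal rates. Appendix A contains the multiplier arguments, and Appendix B proves regularity at infinity.

## 2. Preliminary results and notation

2.1. **Domain and coefficients.** The set $\Omega$ is open, connected and unbounded, with a Lipschitz polytopal boundary that may be empty. We fix $k>0$. The coefficient $n$ is real and bounded. The matrix $A$ is real, symmetric and uniformly positive, with eigenvalues at most $A_+$.

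We fix a weight $r:\Omega\to[1,\infty)$ such that $|\nabla r|\le1$ and $r\to\infty$ exactly when $|x|\to\infty$. Except in waveguides, $r=(1+|x|^2)^{1/2}$. For $L\geq 1$, $\chi_L$ is a smooth function of $r/L$ with values in $[0,1]$, equal to $1$ for $r\le L$ and to $0$ for $r\ge2L$, and such that $|\nabla\chi_L|\le4/r$.

2.2. **Function spaces.** Functions are complex-valued. We write $\|\cdot\|_D$ for the norm of $L^2(D)$, and omit $D$ when $D=\Omega$. The pairing $\langle v,z\rangle:=\int_\Omega v\cdot z$ is *bilinear*, and

$$b(v,z):=\langle A\nabla v,\nabla z\rangle-k^2\langle nv,z\rangle .$$

The space $H^1_{0,\rm loc}$ consists of the $z$ with $\chi_Lz\in H^1_0(\Omega)$ for all $L$. Such a $z$ is a *solution with source* $\phi$ if $b(v,z)=\langle v,\phi\rangle$ for all $v\in H^1_0(\Omega)$ with bounded support.

We denote by $X$ the space of pairs $V=(v,\tau)\in H^1_0(\Omega)\times H(\operatorname{div},\Omega)$ with bounded support. The norm of $H^1(D)\times H(\operatorname{div},D)$ is written $\|\cdot\|_{X(D)}$. Constants hidden in $\lesssim$ may depend on the data and on fixed parameters, but not on mesh sizes or truncation radii.

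2.3. **Radiation estimate.** The radiation condition is described by a bounded operator $Z:L^2(\Omega)\to L^2(\Omega)^d$, with transpose $Z^{\rm T}$ for $\langle\cdot,\cdot\rangle$. We assume that $Z$ commutes with multiplication by bounded functions of $r$, so that it acts on locally square integrable functions. We also assume that

$$Z^{\rm T}(vA\nabla r)=A\nabla r\cdot Zv . \tag{2.1}$$

Except in waveguides, $Z$ is the multiplication by a bounded vector field $\zeta$, such as $k\hat x$, and both properties are obvious. For $\varepsilon,\nu>0$, we set

$$\mathcal Dz:=\nabla z-iZz,\qquad Y(z):=\big(r^{\nu-1/2}A^{1/2}\mathcal Dz,\ k\,r^{-1/2-\varepsilon}z\big),\qquad\|z\|_{\rm rad}:=\|Y(z)\| .$$

A solution is *outgoing* if $\|z\|_{\rm rad}<\infty$. Note that $\|r^{-1/2-\varepsilon}\nabla z\|\lesssim\|z\|_{\rm rad}$.

**Assumption 2.1** (Radiation estimate)**.** *We have $0<\varepsilon\le\nu$, and there is a constant $\beta$ with the following property. Every $\phi$ with $r^{1/2+\nu}\phi\in L^2(\Omega)$ is the source of a solution $z$ such that*

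$$\|z\|_{\rm rad}\le\beta\,\|r^{1/2+\nu}\phi\| . \tag{2.2}$$

2.4. **Discretization space.** We consider finite-dimensional subspaces $X_h\subset X$. The basic example is built on a finite simplicial mesh of a part of $\Omega$. It consists of Lagrange elements $\mathcal P_p$ that vanish on the boundary of the mesh, and of Raviart–Thomas elements $RT_p$ with zero normal trace on the artificial boundary. Both are extended by zero.

A sequence $(X_h)$ is *asymptotically dense* if each $V\in X$ is the limit in $\|\cdot\|_{X(\Omega)}$ of elements $V_h\in X_h$ supported in a fixed bounded set. This holds for shape-regular meshes that exhaust $\Omega$ and whose size tends to zero on bounded sets.

## 3. A posteriori error estimates

In this section, Assumption 2.1 holds. We fix $f$ with $r^{1/2+\nu}f\in L^2(\Omega)$ and an outgoing solution $u$ with source $f$, and we write $U:=(u,A\nabla u)$.

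3.1. **Construction of the estimator.** For a pair $V=(v,\tau)$, let

$$F:=\tau-A\nabla v,\qquad G:=f+k^2nv+\nabla\cdot\tau+iZ^{\rm T}F,$$

$$\rho(V):=\big(r^{1/2-\nu}A^{-1/2}F,\ k^{-1}r^{1/2+\varepsilon}G\big),\qquad\eta(V):=\|\rho(V)\| . \tag{3.1}$$

We denote by $B$ the linear part of the affine map $\rho$. Since $\rho(U)=0$, we have $\rho(V)=B(V-U)$.

**Lemma 3.1** (Residual identity)**.** *For $V\in X$ and $z\in H^1_{0,\rm loc}$ with $\|z\|_{\rm rad}<\infty$, we have*

$$\langle f,z\rangle-b(v,z)=\langle\rho(V),Y(z)\rangle . \tag{3.2}$$

*Proof.* The right-hand side is $\langle F,\nabla z-iZz\rangle+\langle G,z\rangle$. The terms containing $Z$ cancel, and $\langle\tau,\nabla z\rangle+\langle\nabla\cdot\tau,z\rangle=0$. □

**Lemma 3.2** (Truncation)**.** *For $L\ge1$, we have $\chi_LU\in X$ and*

$$\eta(\chi_LU)\le\frac{L^{\varepsilon-\nu}}k\Big(4A_+^{1/2}\|Y(u)\|_{\{r>L\}}+\|r^{1/2+\nu}f\|_{\{r>L\}}\Big). \tag{3.3}$$

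*In particular, $\eta(\chi_LU)\to0$ as $L\to\infty$.*

*Proof.* For $V=\chi_LU$, we have $F=-uA\nabla\chi_L$. By (2.1),

$$G=(1-\chi_L)f+A\nabla\chi_L\cdot\nabla u-iA\nabla\chi_L\cdot Zu=(1-\chi_L)f+A\nabla\chi_L\cdot\mathcal Du .$$

Both vanish for $r<L$. Apart from the term in $f$, the two components of $\rho$ are bounded pointwise by

$$4A_+^{1/2}r^{-1/2-\nu}|u|\qquad\text{and}\qquad4A_+^{1/2}k^{-1}r^{\varepsilon-1/2}|A^{1/2}\mathcal Du| .$$

These are the moduli of the two components of $Y(u)$, in reverse order, multiplied by $4A_+^{1/2}k^{-1}r^{\varepsilon-\nu}$. □

3.2. **Prager–Synge identity.** The next statement plays the role that the identity of Prager and Synge [20] has for coercive problems. It requires neither Galerkin orthogonality nor any condition on a mesh.

**Theorem 3.3** (Prager–Synge identity)**.** *Let $z$ be an outgoing solution with source $\phi$, where $r^{1/2+\nu}\phi\in L^2(\Omega)$. For all $V\in X$, we have*

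$$\langle u-v,\phi\rangle=\langle\rho(V),Y(z)\rangle . \tag{3.4}$$

*Consequently, outgoing solutions are unique, and*

$$\|r^{-1/2-\nu}(u-v)\|\le\beta\,\eta(V). \tag{3.5}$$

*Proof.* Since $b(v,z)=\langle v,\phi\rangle$, (3.2) reads $\langle f,z\rangle-\langle v,\phi\rangle=\langle\rho(V),Y(z)\rangle$. We first take $V=\chi_LU$ and let $L\to\infty$. Lemma 3.2 gives $\langle f,z\rangle=\langle u,\phi\rangle$, and (3.4) follows.

We obtain (3.5) from (2.2) by taking the supremum over $\phi$. Uniqueness is the case $f=0$, $V=0$. □

3.3. **Reliability.** For $t\ge1/2+\nu$, we let

$$|\!|\!|e|\!|\!|_t^2:=k^2\|r^{-t}e\|^2+\|r^{-t}A^{1/2}\nabla e\|^2,\qquad\Lambda:=2+\|n\|_\infty^{1/2}+A_+^{1/2}\,\frac{4t+\|Z\|}k .$$

**Theorem 3.4** (Reliability)**.** *For all $V\in X$, we have*

$$|\!|\!|u-v|\!|\!|_t\le\eta(V)+\Lambda k\|r^{-t}(u-v)\|\le(1+\Lambda k\beta)\,\eta(V). \tag{3.6}$$

*Proof.* Let $e:=u-v$, $\eta:=\eta(V)$, $E_0:=k\|r^{-t}e\|$ and $E_1:=\|r^{-t}A^{1/2}\nabla e\|$. These are finite. For $z\in H^1_0(\Omega)$ with bounded support, (3.2) gives $b(e,z)=\langle F,\mathcal Dz\rangle+\langle G,z\rangle$. We take $z=\chi_Lr^{-2t}\bar e$ and let $L\to\infty$. Since $|\nabla r^{-t}|\le t\,r^{-t}$, and $r^{-t}$ is smaller than both weights in (3.1), we find

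$$E_1^2\le(\eta+c_1E_0)E_1+c_2\,\eta E_0+\|n\|_\infty E_0^2,$$

where $c_1=2tA_+^{1/2}/k$ and $c_2=1+A_+^{1/2}(2t+\|Z\|)/k$. This quadratic inequality implies

$$E_1\le\eta+\big(c_1+c_2+\|n\|_\infty^{1/2}\big)E_0=\eta+(\Lambda-1)E_0 .$$

We add $E_0$ and use (3.5). □

3.4. **Efficiency.** The indicator $\eta_K:=\|\rho(V)\|_K$ of an element $K$ equals $\|B(U-V)\|_K$. When $Z$ is a multiplication operator, we therefore have

$$\eta_K\lesssim\big(\max_Kr\big)^{1/2+\varepsilon}\,\|U-V\|_{X(K)} . \tag{3.7}$$

The constant depends only on $k$ and on the bounds for $A$, $A^{-1}$, $n$ and $\zeta$. It does not depend on the size, shape or polynomial degree of $K$, even at the artificial boundary. Conversely, (3.6) and the definitions of $F$ and $G$ show that, for every bounded open set $D\subset\Omega$,

$$\|U-V\|_{X(D)}\le C_D\,\eta(V). \tag{3.8}$$

3.5. **Discrete solution.** We define $U_h=(u_h,\sigma_h)$ as the minimizer of $\eta$ over $X_h$, and we set $\eta_h:=\eta(U_h)$. Equivalently, $\rho(U_h)$ is orthogonal to $BX_h$ in $L^2(\Omega)^{d+1}$.

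**Lemma 3.5** (Dense range)**.** *The operator $B$ is injective on $X$, and $BX$ is dense in $L^2(\Omega)^{d+1}$.*

*Proof.* Injectivity is (3.8) with $f=0$. Suppose that $\langle BV,y\rangle=0$ for all $V\in X$, and write $y=(r^{\nu-1/2}A^{1/2}q,\,kr^{-1/2-\varepsilon}z)$.

Taking $v=0$ gives $\langle\tau,q+iZz\rangle+\langle\nabla\cdot\tau,z\rangle=0$ for all $\tau$. Hence $z\in H^1_{0,\rm loc}$ and $q=\mathcal Dz$. Taking $\tau=0$ then gives $b(v,z)=0$ for all $v$. Thus $z$ is an outgoing solution with zero source, and $y=0$. □

**Theorem 3.6** (Convergence and asymptotically constant-free estimate)**.** *For every $X_h$, the discrete problem is Hermitian positive definite, and*

$$|\!|\!|u-u_h|\!|\!|_t\le(1+\Lambda k\beta)\,\eta_h,\qquad\eta_h=\min_{V\in X_h}\|B(U-V)\| .$$

*If $(X_h)$ is asymptotically dense, then $\eta_h\to0$ and, for every $t>1/2+\nu$,*

$$|\!|\!|u-u_h|\!|\!|_t\le(1+o(1))\,\eta_h . \tag{3.9}$$

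*Proof.* The first assertions follow from Lemma 3.5 and Theorem 3.4. For an asymptotically dense sequence, $\limsup\eta_h\le\eta(\chi_LU)$ for every $L$, so that $\eta_h\to0$.

For (3.9), we may assume that $\eta_h>0$. By (3.6), the functions $e_h:=(u-u_h)/\eta_h$ are bounded in $H^1$ on bounded sets. For $\phi$ with bounded support, (3.4), orthogonality and Lemma 3.5 give

$$|\langle e_h,\phi\rangle|\le\operatorname{dist}\big(\overline{Y(z)},BX_h\big)\to0 .$$

By Rellich's theorem, $e_h\to0$ in $L^2$ on bounded sets. Moreover, (3.5) gives $\|r^{-t}e_h\|_{\{r>L\}}\le\beta L^{1/2+\nu-t}$. Hence $\|r^{-t}e_h\|\to0$, and (3.9) follows from the first inequality in (3.6). □

## 4. Long-range media

4.1. **Settings.** We fix $0<\mu\le1$ and consider two geometries. In both, the coefficients are merely measurable in a bounded region, and trapping is allowed.

4.1.1. *Exterior domains.* The complement of $\Omega$ lies in $\{s<R_0\}$. For $s\ge R_0$, the coefficients are Lipschitz and satisfy (1.2). We take any bounded $\zeta$ with $|\zeta-k\hat x|\lesssim r^{-\mu}$. When $\varepsilon+\nu<\mu$, all these choices give equivalent norms $\|\cdot\|_{\rm rad}$.

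4.1.2. *Waveguides.* The domain consists of a bounded part and finitely many semi-infinite cylinders. In the bounded part, we set $r=1$ and $Z=0$. In a cylinder $(0,\infty)\times\Sigma$, we denote by $s$ the axial coordinate and by $e_s$ the axial unit vector, and we set $r=1+s$. There we assume that $A=I$, and that $|n-1|+s|\partial_sn|\le M_0s^{-\mu}$ for $s\ge R_0$.

Let $(\lambda_j^2,\psi_j)$ be the real orthonormal Dirichlet eigenpairs of the bounded section $\Sigma$. As in [6], we assume that $k\ne\lambda_j$ for all $j$. We set

$$Zv:=\sum_{\lambda_j<k}\Big(\int_\Sigma v\,\psi_j\Big)\Big((k^2-\lambda_j^2)^{1/2}\psi_j\,e_s-i\nabla_\perp\psi_j\Big).$$

This operator satisfies the conditions of Section 2.3.

4.1.3. *Uniqueness.* In both geometries, we make the following assumption.

> **(U)** If a solution with zero source is outgoing for some $\varepsilon,\nu>0$ with $\varepsilon+\nu<\mu$, then it vanishes.

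This is the counterpart of [6, (B.4)]. In waveguides, it excludes trapped modes. In exterior domains, it is the Rellich uniqueness property; see [16, 17] for sufficient conditions.

Under (U), the outgoing solution does not depend on the admissible pair $(\varepsilon,\nu)$. Indeed, the difference of two such solutions is outgoing for the larger $\varepsilon$ and the smaller $\nu$.

4.2. **Radiation estimate.**

**Theorem 4.1** (Long-range media)**.** *In both settings, Assumption 2.1 holds for all $0<\varepsilon\le\nu$ with $\varepsilon+\nu<\mu$. Hence all the results of Section 3 apply.*

The proof uses the following lemma, which is established in Appendix A.

**Lemma 4.2** (Estimate near infinity)**.** *There are $R$ and $C$ such that every outgoing solution $z$ with source $\phi$ that vanishes for $r<R$ satisfies $\|z\|_{\rm rad}\le C\|r^{1/2+\nu}\phi\|$. These constants are uniform over coefficients with given $\mu$, $M_0$ and $R_0$.*

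*Proof of Theorem 4.1.* Let $z$ be any outgoing solution with source $\phi$. We apply Lemma 4.2 to $(1-\chi_R)z$ and use Caccioppoli's inequality. With $D:=\{r<3R\}$, we obtain

$$\|z\|_{\rm rad}\le C_0\big(\|r^{1/2+\nu}\phi\|+\|z\|_D\big). \tag{4.1}$$

The same estimate holds, uniformly for large $T$, with the coefficients

$$A_T:=I+\chi_T(A-I),\qquad n_T:=1+\chi_T(n-1). \tag{4.2}$$

We claim that for these coefficients and large $T$, the last term in (4.1) can be dropped, with a constant independent of $T$. Otherwise, there are $T_j\to\infty$ and corresponding solutions with $\|z_j\|_{\rm rad}=1$ and $\|r^{1/2+\nu}\phi_j\|\to0$. A subsequence converges weakly in $H^1$ on bounded sets. The limit is an outgoing solution of the original problem with zero source, so it vanishes by (U). Then $\|z_j\|_D\to0$, which contradicts (4.1).

The medium (4.2) is homogeneous outside a bounded set. For sources with bounded support, the problem with the classical Sommerfeld or modal radiation condition therefore obeys the Fredholm alternative. Its solutions have a finite norm $\|\cdot\|_{\rm rad}$, by the far-field or modal expansion. The claim gives uniqueness, hence existence, together with a bound independent of $T$.

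We solve this problem with the source $\chi_T\phi$. A weak limit as $T\to\infty$ satisfies (2.2). □

4.3. **Guaranteed bounds.** The next result, also proved in Appendix A, makes every constant in (3.6) explicit. The obstacle may be unbounded, and $n$ may be discontinuous all the way to infinity.

**Theorem 4.3** (Explicit constant)**.** *Let $d=3$, $A=I$ and $0<\varepsilon\le\nu\le1/2$. Assume that $\mathbb R^3\setminus\Omega$ is star-shaped with respect to the origin and contains a neighborhood of it. Assume that $s\,r^{2\nu-1}(1-n)$ is nonnegative and nonincreasing along each ray in $\Omega$. Then, for all $k>0$, Assumption 2.1 holds with*

$$\zeta=(k+i/s)\,\hat x,\qquad\beta\le\sqrt5/\varepsilon .$$

**Remark 4.4** (Computing $\beta$)**.** The constant $C_0$ in (4.1) is obtained without any compactness argument. A bound for $\beta$ then follows by a standard technique of verified computation [18].

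Enlarge $D$ to a union of simplices of diameter at most $H$, and let $C_1$ be such that $\|\nabla z\|_D\le C_1\|z\|_{\rm rad}$. Consider sources that are piecewise constant on these simplices and have unit norm. Let $b_h$ and $\delta_h$ be the largest values of $\|r^{-1/2-\nu}u_h\|$ and $\eta_h$ over these sources. Both are given by finite eigenvalue problems. By (3.2) and the Poincaré inequality,

$$\|z\|_D\le b_h\|r^{1/2+\nu}\phi\|+(\delta_h+C_1H/\pi)\|z\|_{\rm rad}.$$

We may therefore take

$$\beta=\frac{C_0(1+b_h)}{1-C_0(\delta_h+C_1H/\pi)}$$

whenever the denominator is positive. By Theorem 3.6, this happens once $H$ is small and $X_h$ is rich enough.

4.4. **Sharpness of the truncation rate.** The exponent $\nu-\varepsilon$ in (3.3) can be any number in $(0,\mu)$. No treatment of the artificial boundary can achieve an exponent larger than $\mu$.

**Proposition 4.5** (Lower bound)**.** *Let $\Omega=\mathbb R^3$ and $A=I$. There are a source $f$ and indices $n_L$, satisfying (1.2) uniformly in $L$, such that $n_L=1$ for $s<L$ and*

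$$\|u_L-u_0\|_{\{s<1\}}\gtrsim L^{-\mu}$$

*for large $L$. Here $u_L$ and $u_0$ are the outgoing solutions for $n_L$ and for $n=1$. Hence any approximation computed from the data in $\{s<L\}$ has an error $\gtrsim L^{-\mu}$ for one of the two media.*

*Proof.* Let $f:=\mathbf 1_{s<1}\sin(ks)/s$. Let $n_L:=1+L^{-1-\mu}w(s/L)\cos(2ks)$, where $w\in C_c^\infty(1,2)$ and $\int w=1$.

The radial function $su_0$ is bounded, and equals $ce^{iks}$ for $s>1$, with $c>0$. We have $su_L=su_0+\mathcal K(su_L)$, where

$$(\mathcal K\psi)(s):=k\int_0^\infty\sin\big(k\min(s,s')\big)\,e^{ik\max(s,s')}\,(n_L(s')-1)\,\psi(s')\,ds' .$$

The norm of $\mathcal K$ on $L^\infty(0,\infty)$ is $O(L^{-\mu})$. Uniformly for $s<1$, the Neumann series gives

$$s(u_L-u_0)=kc\sin(ks)\int(n_L-1)e^{2iks'}ds'+O(L^{-2\mu})=\tfrac12kc\,L^{-\mu}\sin(ks)+o(L^{-\mu}).\qquad\square$$

## 5. Optimal convergence rates

5.1. **Setting.** We write $w\in S^j$ if $w$ is smooth for large $s$ and $|\partial^\kappa w|\lesssim s^{j-|\kappa|}$ for every multi-index $\kappa$. We consider an exterior domain satisfying (U). We assume that the coefficients are smooth for $s\ge R_0$, that $A-I$ and $n-1$ belong to $S^{-\mu}$, and that $f$ is supported in $\{s<R_0\}$.

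We fix a degree $p\ge1$ and positive numbers $\varepsilon,\nu,\gamma$ such that

$$\varepsilon+\nu<\mu,\qquad(p+1)(\varepsilon+p\gamma)\le\nu . \tag{5.1}$$

After decreasing $\mu$ slightly, we may assume that $1/\mu$ is not an integer.

5.1.1. *Meshes.* Let $\mathcal T_0$ be an infinite, conforming and shape-regular mesh of $\Omega$, with $\operatorname{diam}K\simeq r_K:=\min_Kr$. We assume that it satisfies the matching condition for bisection of [23, Section 4]. Such a mesh is obtained by repeating a triangulation of a cubical shell under dilations, and taking the barycentric subdivision. We assume that $A$, $n$ and $f$ are $C^p$ on the closure of each initial element.

We fix $\chi\in C_c^\infty(\mathbb R^d)$ equal to $1$ near $\{s\le R_0\}$. We also fix a bounded Lipschitz domain $\Omega_1\supset\Omega\cap\operatorname{supp}\chi$ made of initial elements. We take it so large that the patches of the elements touching $\partial\Omega_1\setminus\partial\Omega$ do not meet $\operatorname{supp}\chi$.

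We consider conforming meshes $\mathcal T$ obtained from $\mathcal T_0$ by finitely many bisections. Following [7], an element is *active* if it lies in $\Omega_1$ or does not belong to $\mathcal T_0$.

We need the closure estimate of [23, Theorem 6.1]. It states that the total number of elements created by the conforming bisection routine is at most a constant times the number of bisections requested. Its proof uses the geometry only through two facts. Elements of generation $l$ have diameter $\lesssim2^{-l/d}$ and volume $\gtrsim2^{-l}$, and balls of radius $\varrho\lesssim1$ have volume $\lesssim\varrho^d$. Both hold here for the Riemannian metric $|dx|/r$, so the estimate applies.

5.1.2. *Phase.* We use a classical iteration of long-range scattering theory, see [21]. Starting from $\Phi_0:=s$, let

$$e_j:=n-A\nabla\Phi_j\cdot\nabla\Phi_j,\qquad\delta_j(x):=\frac12\int_{R_0}^se_j(s'\hat x)\,ds',\qquad\Phi_{j+1}:=\Phi_j+\delta_j .$$

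We have $e_0\in S^{-\mu}$. If $e_j\in S^{-(j+1)\mu}$ and $(j+1)\mu<1$, then $\delta_j\in S^{1-(j+1)\mu}$ and

$$e_{j+1}=-2(A\nabla\Phi_j-\hat x)\cdot\nabla\delta_j-A\nabla\delta_j\cdot\nabla\delta_j\in S^{-(j+2)\mu}.$$

After $\lfloor1/\mu\rfloor$ steps, we reach a real function $\Phi$ such that, for some $0<\mu'<\mu$,

$$\Phi-s\in S^{1-\mu},\qquad n-A\nabla\Phi\cdot\nabla\Phi\in S^{-1-\mu'} . \tag{5.2}$$

We then set

$$\Psi:=(1-\chi_{R_1})\Big(k\Phi+i\,\frac{d-1}2\log\Phi\Big),\qquad g:=e^{i\Psi},\qquad\zeta:=\nabla\Psi .$$

Here $R_1$ is so large that $\Omega_1\subset\{r<R_1\}$ and that $\Phi\ge1$ for $r\ge R_1$. Thus $g=1$ and $\zeta=0$ on $\Omega_1$, and $|g|\simeq r^{(1-d)/2}$. The field $\zeta$ is admissible in Theorem 4.1.

The next statement is proved in Appendix B. Results of this type for related operators can be found in [15, 24].

**Proposition 5.1** (Regularity at infinity)**.** *We have $u/g\in S^0$.*

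5.1.3. *Discretization space.* The space $X(\mathcal T)$ consists of the pairs $V=(ga,\ g(q+iaA\zeta))$. Here $(a,q)\in X$ is piecewise in $\mathcal P_p\times RT_p$ and vanishes on the inactive elements. A direct computation gives

$$BV=g\,\Big(r^{1/2-\nu}A^{-1/2}(q-A\nabla a),\ \ k^{-1}r^{1/2+\varepsilon}(\nabla\cdot q+2i\zeta\cdot q+Qa)\Big), \tag{5.3}$$

where

$$Q:=k^2n-\zeta\cdot A\zeta+i\nabla\cdot(A\zeta). \tag{5.4}$$

By (5.2), $|Q|\lesssim1/r$. The exact pair $U$ corresponds to $a=u/g$ and $q=A\nabla a$. The matrix of the discrete problem is sparse. It involves $g$ only through $|g|^2$ and $\zeta$, so there are no oscillatory integrals.

5.2. **Adaptive loop.** We fix $\lambda\in(1,2]$ and perform the following steps for $\ell=0,1,\dots$

**SOLVE.** Compute the minimizer $U_\ell=(u_\ell,\sigma_\ell)$ of $\eta$ over $X(\mathcal T_\ell)$.

**ESTIMATE.** With $\rho_\ell:=\rho(U_\ell)$, compute $\eta_\ell:=\|\rho_\ell\|$ and $\eta_{\ell,K}:=\|\rho_\ell\|_K$. The indicators of inactive elements vanish.

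**REFINE.** Let $\mathcal T_{\ell+1}$ be the coarsest conforming refinement of $\mathcal T_\ell$ with the following property. Each of its elements $K'$, with ancestors $K\in\mathcal T_\ell$ and $K_0\in\mathcal T_0$, satisfies

$$\frac{|K'|}{|K|}\,\eta_{\ell,K}^2\le\lambda^{-\ell}\eta_\ell^2,\qquad\frac{|K'|}{|K_0|}\le\lambda^{-\ell}r_{K_0}^{d\gamma}. \tag{5.5}$$

The first rule equidistributes the estimator. The second is a graded version of the additional marking of large elements used in [2]. We denote by $N_\ell$ the number of active elements of $\mathcal T_\ell$.

The benchmark involves only the bounded region $\Omega_1$. We let

$$\mathcal E_M:=\min\|U-V\|_{X(\Omega_1)} .$$

The minimum is taken over all conforming bisection meshes of $\Omega_1$ with at most $M$ elements, and over all conforming $\mathcal P_p\times RT_p$ pairs with $v=0$ on $\partial\Omega$. No condition is imposed on the outer boundary of $\Omega_1$.

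**Theorem 5.2** (Optimal rates)**.** *There is $\lambda_\star>1$ such that, for $1<\lambda<\lambda_\star$ and $0<\alpha\le p/d$, the bound $\mathcal E_M\lesssim M^{-\alpha}$ implies*

$$|\!|\!|u-u_\ell|\!|\!|_{1/2+\nu}\le(1+\Lambda k\beta)\,\eta_\ell\lesssim N_\ell^{-\alpha}. \tag{5.6}$$

Conversely, (3.8) gives $\mathcal E_{N_\ell}\lesssim\eta_\ell$, so the estimator cannot decay faster than the benchmark.

5.3. **Proof of the optimal rates.** In the next two lemmas, $m$ is large, and $\mathcal T$ is a mesh such that

$$|K|\le m^{-1}r_{K_0}^{d\gamma}|K_0|\qquad\text{for all }K\in\mathcal T,\ K\subset K_0\in\mathcal T_0 . \tag{5.7}$$

**Lemma 5.3** (Approximation of the far field)**.** *There is $W\in X(\mathcal T)$ such that*

$$\|B((1-\chi)U-W)\|+\|(1-\chi)U-W\|_{X(\Omega_1)}\lesssim m^{-p/d}.$$

*Proof.* Define $L$ by $L^{\nu-\varepsilon}=m^{p/d}$. For large $m$, we have $\chi_L=1$ on $\Omega_1$, and Lemma 3.2 gives $\|B((1-\chi_L)U)\|\lesssim m^{-p/d}$.

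It remains to approximate $(\chi_L-\chi)U$. By Proposition 5.1, the corresponding pair $(a,q)$ is smooth, and bounded in $S^0\times S^{-1}$ uniformly in $L$.

Let $\vartheta:=m^{-1/d}r^\gamma$. By (5.7), $\operatorname{diam}K\lesssim\vartheta r$ on each element. The second condition in (5.1) is equivalent to

$$L^{\varepsilon+(p+1)\gamma}\le m^{1/d}. \tag{5.8}$$

In particular, $\vartheta$ is small on $\{r\le2L\}$, and all elements meeting this set are active.

We define $W$ from the canonical Lagrange and Raviart–Thomas interpolants of $a$ and $q$. The interpolation errors $\delta a$ and $\delta q$ are supported in a set $\{r\lesssim L\}$, and satisfy pointwise

$$r|\nabla\delta a|\lesssim\vartheta^p,\qquad|\delta a|+r|\delta q|+r^2|\nabla\cdot\delta q|\lesssim\vartheta^{p+1}.$$

This proves the bound on $\Omega_1$. By (5.3), we also have

$$|B((\chi_L-\chi)U-W)|\lesssim r^{-d/2}\big(r^{-\nu}\vartheta^p+r^\varepsilon\vartheta^{p+1}\big).$$

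Since $p\gamma<\nu$, the $L^2$ norm of the left-hand side is $\lesssim m^{-p/d}+m^{-(p+1)/d}L^{\varepsilon+(p+1)\gamma}$. We conclude with (5.8). □

**Lemma 5.4** (Localized upper bound)**.** *Let $U_h$ be the minimizer over $X(\mathcal T)$, and let $\rho_h:=\rho(U_h)$. For every large $M$, there is a union $\mathcal R\subset\Omega_1$ of $\lesssim M$ elements of $\mathcal T$ such that*

$$\eta_h\lesssim\|\rho_h\|_{\mathcal R}+\mathcal E_M+m^{-p/d}.$$

*Proof.* On the mesh of $\Omega_1$, let $\Pi$ act by the Scott–Zhang projector [22] on the first component, and by the commuting projector of [13, Theorem 3.2] on the second. It preserves the condition $v=0$ on $\partial\Omega$. With $\widetilde K$ the patch of $K$, it satisfies $\|\Pi V\|_{X(K)}\lesssim\|V\|_{X(\widetilde K)}$. Moreover, $\Pi V=V$ on $K$ if the conforming pair $V$ is piecewise in $\mathcal P_p\times RT_p$ on $\widetilde K$. For every such $V$, it follows that

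$$d_K:=\|\chi U-\Pi(\chi U)\|_{X(K)}\lesssim\|\chi U-V\|_{X(\widetilde K)} . \tag{5.9}$$

By the choice of $\Omega_1$, the extension of $\Pi(\chi U)$ by zero belongs to $X(\mathcal T)$.

Let $\mathcal T_\star$ and $V_\star$ realize $\mathcal E_M$. At most $M$ elements of $\mathcal T$ are proper ancestors of elements of $\mathcal T_\star$. Let $\mathcal R$ be the union of the elements in $\Omega_1$ whose patch contains one of them. On all other patches, $V_\star$ is piecewise polynomial with respect to $\mathcal T$.

Let $W$ be given by Lemma 5.3. We use (5.9) with $V=U_h-W$ on all elements, and with $V=V_\star-W$ outside $\mathcal R$. Together with (3.8), this gives

$$\Big(\sum_Kd_K^2\Big)^{1/2}\lesssim\eta_h+m^{-p/d},\qquad\Big(\sum_{K\not\subset\mathcal R}d_K^2\Big)^{1/2}\lesssim\mathcal E_M+m^{-p/d}.$$

Since $\rho_h$ is orthogonal to $BX(\mathcal T)$, we obtain

$$\eta_h^2=\big|\big\langle\overline{\rho_h},\,B(\chi U-\Pi(\chi U))+B((1-\chi)U-W)\big\rangle\big|\lesssim\|\rho_h\|_{\mathcal R}\big(\eta_h+m^{-p/d}\big)+\eta_h\big(\mathcal E_M+m^{-p/d}\big).$$

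The claim follows because $\|\rho_h\|_{\mathcal R}\le\eta_h$. □

*Proof of Theorem 5.2.* (i) We first count the elements. Reducing the volumes inside an element by a factor $y>1$ takes fewer than $2y$ bisections. The rules (5.5) thus request at most

$$2\lambda^\ell\Big(1+\sum_{K_0\in\mathcal T_0}r_{K_0}^{-d\gamma}\Big)$$

bisections at step $\ell$. The sum is finite, since each dyadic shell meets a bounded number of initial elements. The closure estimate gives $N_\ell\lesssim\lambda^\ell$.

(ii) We next show that $\rho_\ell$ is spread out over the new mesh. From here on, $\ell$ is large and the constants do not depend on $\lambda$, up to the final induction.

On $\Omega_1$, the residual $\rho_\ell$ is an affine expression in $u_\ell$, $\nabla u_\ell$, $\sigma_\ell$ and $\nabla\cdot\sigma_\ell$, with piecewise $C^p$ coefficients. On each $K\in\mathcal T_\ell$, we replace these coefficients by Taylor polynomials of degree $p-1$. This gives a piecewise polynomial $\pi_\ell$ of degree at most $2p$.

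The elements in $\Omega_1$ have diameter $\lesssim\lambda^{-\ell/d}$. The pairs $U_\ell$ are bounded in $X(\Omega_1)$, by (3.8) and $\eta_\ell\le\eta(0)$. Therefore

$$\|\rho_\ell-\pi_\ell\|_{\Omega_1}\lesssim\lambda^{-\ell p/d}.$$

Let $K'\in\mathcal T_{\ell+1}$ have the ancestor $K\in\mathcal T_\ell$ in $\Omega_1$. An inverse inequality and (5.5) give

$$\|\pi_\ell\|_{K'}^2\lesssim\frac{|K'|}{|K|}\|\pi_\ell\|_K^2\lesssim\lambda^{-\ell}\eta_\ell^2+\frac{|K'|}{|K|}\|\rho_\ell-\pi_\ell\|_K^2 .$$

For any union $\mathcal R\subset\Omega_1$ of $\lesssim M$ elements of $\mathcal T_{\ell+1}$, we deduce that

$$\|\rho_\ell\|_{\mathcal R}^2\lesssim M\lambda^{-\ell}\eta_\ell^2+\lambda^{-2\ell p/d}. \tag{5.10}$$

(iii) The spaces are nested, so that $\|\rho_{\ell+1}-\rho_\ell\|^2=\eta_\ell^2-\eta_{\ell+1}^2$. We apply Lemma 5.4 to $\mathcal T_{\ell+1}$ with $m=\lambda^\ell$, and insert (5.10). This yields

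$$\eta_{\ell+1}^2\le C\big(\eta_\ell^2-\eta_{\ell+1}^2\big)+CM\lambda^{-\ell}\eta_\ell^2+C\big(\mathcal E_M^2+\lambda^{-2\ell p/d}\big).$$

We choose $M=\lfloor\lambda^\ell/(2C)\rfloor$, and set $\theta:=(2C+1)/(2C+2)<1$. Then

$$\eta_{\ell+1}^2\le\theta\,\eta_\ell^2+C'\lambda^{-2\alpha\ell}.$$

Let $\lambda_\star:=\min(2,\theta^{-d/(2p)})$. For $\lambda<\lambda_\star$, we have $\theta\lambda^{2\alpha}<1$, and induction gives $\eta_\ell\lesssim\lambda^{-\alpha\ell}$. Together with (i) and Theorem 3.4, this proves (5.6). □

## Appendix A. Radiation estimates

The multipliers below are of the type used in [11, 16]. To prove Lemma 4.2, we set

$$\mathcal N:=\|s^{1/2+\nu}\phi\|+R^{\varepsilon+\nu-\mu}\|z\|_{\rm rad}$$

and show that $\|z\|_{\rm rad}\lesssim\mathcal N$, uniformly for large $R$. The last term of $\mathcal N$ is then absorbed.

A.1. **Proof of Lemma 4.2 in exterior domains.** By equivalence of the norms, we may take $\zeta=\xi+i\omega$ for large $s$, where

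$$\xi:=k\Big(\frac n{\hat x\cdot A\hat x}\Big)^{1/2}\hat x,\qquad\omega:=\frac{d-1}{2s}\,\hat x .$$

We have $\xi\cdot A\xi=k^2n$ and $\nabla\cdot(A\xi)-2\omega\cdot A\xi=O(s^{-1-\mu})$. The function $Q$ defined by (5.4) is therefore $O(s^{-1-\mu})$, and so is $c_{jl}:=\partial_j\xi_l-\partial_l\xi_j$.

Since $z\in H^2_{\rm loc}$, the field $q:=\nabla z-i\zeta z$ satisfies

$$\nabla\cdot(Aq)+i\zeta\cdot Aq+Qz=-\phi,\qquad\partial_jq_l-\partial_lq_j=i\zeta_jq_l-i\zeta_lq_j-ic_{jl}z. \tag{A.1}$$

Let $y:=s^{2\nu}A\xi/k$ and $J:=\operatorname{Re}((y\cdot\bar q)Aq)-\frac12(Aq\cdot\bar q)\,y$. Summing over repeated indices, we obtain from (A.1) that

$$\begin{aligned}\nabla\cdot J={}&\operatorname{Re}\big((Aq)_j\,\partial_jy_l\,\bar q_l\big)-\Big(\frac12\nabla\cdot y-\omega\cdot y\Big)Aq\cdot\bar q-\frac12\big((y\cdot\nabla)A\big)q\cdot\bar q\\&+\operatorname{Re}\big(ic_{jl}(Aq)_jy_l\bar z\big)-\operatorname{Re}\big((\phi+Qz)\,y\cdot\bar q\big).\end{aligned}$$

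In this computation, the terms $i(\xi\cdot y)Aq\cdot\bar q$ and $i(\xi\cdot Aq)(y\cdot\bar q)$ are purely imaginary, the second because $y$ is parallel to $A\xi$. The two terms $\operatorname{Re}((\omega\cdot Aq)(y\cdot\bar q))$ cancel.

With $q_\perp:=q-(\hat x\cdot q)\hat x$, the first line equals

$$s^{2\nu-1}\Big(\nu|\hat x\cdot q|^2+(1-\nu)|q_\perp|^2+O(s^{-\mu})|q|^2\Big).$$

Since $|J|/s\lesssim s^{2\nu-1}|q|^2$ is integrable, $\int\chi_L\nabla\cdot J\to0$ as $L\to\infty$. Recalling that $0<\nu<1$, we get for large $R$

$$\|s^{\nu-1/2}q\|\lesssim\|s^{1/2+\nu}\phi\|+\|s^{\nu-1/2-\mu}z\|\lesssim\mathcal N.$$

Next, the energy flux $\operatorname{Im}(\bar zA\nabla z)=|z|^2A\xi+\operatorname{Im}(\bar zAq)$ has divergence $-\operatorname{Im}(\bar z\phi)$. We test this identity with $\chi_Ls^{-2\varepsilon}$ and let $L\to\infty$. This gives

$$\|s^{-1/2-\varepsilon}z\|\lesssim\|s^{-1/2-\varepsilon}q\|+\|s^{1/2-\varepsilon}\phi\|\lesssim\mathcal N.\qquad\square$$

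A.2. **Proof of Lemma 4.2 in waveguides.** We work in one cylinder. We write $|\cdot|$ and $(\cdot,\cdot)$ for the norm and inner product of $L^2(\Sigma)$, and a prime for $\partial_s$. The equation reads $-z''+Hz=\phi$, with $H(s):=-\Delta_\perp-k^2n(s,\cdot)$.

For large $s$, the spectrum of $H(s)$ stays away from $0$. The spectral projector $P(s)$ onto its negative part and the operator $\mathcal K(s):=(-HP)^{1/2}$ are thus Cauchy integrals over a fixed contour. As operators from $L^2(\Sigma)$ to $H^1_0(\Sigma)$, they differ from their limits by $O(s^{-\mu})$, and their derivatives are $O(s^{-1-\mu})$.

Let $p_\pm:=Pz'\pm i\mathcal Kz$ and $w:=(I-P)z$. By the definition of $Z$,

$$|\mathcal Dz|\lesssim|p_-|+|(I-P)z'|+|\nabla_\perp w|+s^{-\mu}|z|,\qquad|z|\lesssim|p_+|+|p_-|+|w|. \tag{A.2}$$

Conversely, $|p_-|+|(I-P)z'|+|\nabla_\perp w|\lesssim|\mathcal Dz|+s^{-\mu}|z|$. These three terms are therefore square integrable against $s^{2\nu-1}ds$.

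For the propagating part, the equation gives

$$p_\pm'=\pm i\mathcal Kp_\pm+h_\pm,\qquad|h_\pm|\lesssim|\phi|+s^{-1-\mu}(|z|+|z'|),$$

so that $\|s^{1/2+\nu}h_\pm\|\lesssim\mathcal N$. The operator $\mathcal K$ is self-adjoint, $p_+$ vanishes for $r<R$, and $\liminf_{s\to\infty}|p_-|=0$. Hence $|p_+(s)|\le\int_0^s|h_+|$ and $|p_-(s)|\le\int_s^\infty|h_-|$. Hardy's inequalities yield

$$\|s^{-1/2-\varepsilon}p_+\|+\|s^{\nu-1/2}p_-\|\lesssim\mathcal N.$$

For the evanescent part, we test the equation with $s^{2\nu-1}w$. We use

$$(Hz,w)\gtrsim|w|^2+|\nabla_\perp w|^2,\qquad(z',w')=|(I-P)z'|^2-(z',P'z),\qquad(z',w)=((I-P)z',w).$$

For large $R$, the term coming from the derivative of the weight is absorbed. The term containing $P'$ is $\lesssim\mathcal N^2$, because $\mu\le1$. Thus

$$\|s^{\nu-1/2}(I-P)z'\|+\|s^{\nu-1/2}w\|+\|s^{\nu-1/2}\nabla_\perp w\|\lesssim\mathcal N,$$

and we conclude with (A.2). □

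A.3. **Proof of Theorem 4.3.** By taking weak limits, it suffices to treat sources $\phi$ with bounded support. We extend $\phi$ by zero. The weight $w:=s\,r^{2\nu-1}$ satisfies

$$w\le r^{2\nu},\qquad\frac{w'}2\ge\nu r^{2\nu-1},\qquad\frac ws-\frac{w'}2\ge\nu r^{2\nu-1}. \tag{A.3}$$

Let the ball $\{s\le s_0\}$ lie in the interior of the obstacle. For $s_0<s<T$, set $P_T:=k^2(1-n)$ in $\Omega$ and $P_T:=T^2/w$ in the obstacle. For $s\geq T$, set $P_T:=0$. When $T$ is large, $wP_T$ is nonincreasing along rays.

The potential $P_T$ is real and bounded, with bounded support. By the classical theory, there is a unique Sommerfeld solution $z_T$ of $(-\Delta-k^2+P_T)z_T=\phi$ in $\{s>s_0\}$ that vanishes at $s=s_0$. The function $\psi:=se^{-iks}z_T$ satisfies

$$\psi''+2ik\psi'+s^{-2}\Delta_{\mathbb S}\psi-P_T\psi=-se^{-iks}\phi,\qquad s^2|\mathcal Dz_T|^2=|\psi'|^2+s^{-2}|\nabla_{\mathbb S}\psi|^2,$$

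where $\mathbb S$ is the unit sphere. At infinity, $\psi'=O(s^{-2})$ and $\nabla_{\mathbb S}\psi=O(1)$.

We multiply the equation by $-w\bar\psi'$, take the real part, and integrate over $(s_0,\infty)\times\mathbb S$. The boundary term at $s_0$ is nonnegative, and so is the term $-\frac12\int|\psi|^2\,d(wP_T)$. We obtain

$$\int\Big(\frac{w'}2|\psi'|^2+\Big(\frac ws-\frac{w'}2\Big)\frac{|\nabla_{\mathbb S}\psi|^2}{s^2}\Big)\le\|r^{1/2+\nu}\phi\|\,\|r^{\nu-1/2}\mathcal Dz_T\| .$$

By (A.3), $\|r^{\nu-1/2}\mathcal Dz_T\|\le\nu^{-1}\|r^{1/2+\nu}\phi\|$.

We now multiply the equation by $\bar\psi$, take the imaginary part, and integrate up to the radius $s$. This gives

$$k\|\psi(s)\|_{\mathbb S}^2\le\|\psi(s)\|_{\mathbb S}\|\psi'(s)\|_{\mathbb S}+\|r^{1/2+\nu}\phi\|\,\|r^{-1/2-\varepsilon}z_T\| .$$

We integrate against $r^{-1-2\varepsilon}ds$, whose total mass is at most $1+1/(2\varepsilon)\le1/\varepsilon$. It follows that $k\|r^{-1/2-\varepsilon}z_T\|\le(2/\varepsilon)\|r^{1/2+\nu}\phi\|$. Hence $z_T$ satisfies (2.2) with the constant $\sqrt5/\varepsilon$.

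Let $z$ be a weak limit of $z_T$, in $H^1$ on bounded sets. For a test function $v$ supported inside the obstacle, the equation shows that $T^2\int z_Tv/w$ stays bounded. Thus $z=0$ in the obstacle, and $z|_\Omega$ is the required solution. □

## Appendix B. Regularity at infinity

We prove Proposition 5.1. Since $u$ does not depend on the exponents, we may take $0<\varepsilon\le\nu$ with $\varepsilon+\nu<\mu'$.

B.1. **Straightening the phase.** For large $R$, the map

$$\Theta(x):=x+(1-\chi_R)(\Phi-s)\,\hat x$$

is a diffeomorphism of $\Omega$, with $\Theta-\mathrm{id}\in S^{1-\mu}$. It preserves the symbol classes, the assumptions on the coefficients at infinity, and the notion of outgoing solution. Hence it also preserves (U).

The transformed coefficients are $\nabla\Theta\,A\,\nabla\Theta^{\rm T}/\det\nabla\Theta$ and $n/\det\nabla\Theta$. Far away, $|\Theta|=\Phi$. By (5.2), we may therefore assume that

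$$\Phi=s,\qquad n-\hat x\cdot A\hat x\in S^{-1-\mu'}. \tag{B.1}$$

The truncated coefficients (4.2) satisfy (B.1) and the symbol bounds uniformly in $T$.

B.2. **Angular regularity.** We write $\mathcal J$ for any of the rotation fields $x_j\partial_l-x_l\partial_j$, and $\mathcal J^\kappa$ for a product of $|\kappa|$ of them. With $c_T:=\hat x\cdot A_T\hat x$, we have for large $s$

$$c_T^{-1}\big(\nabla\cdot A_T\nabla+k^2n_T\big)=\Delta+k^2+E_T .$$

The second-order part of $E_T$ is given by the matrix $c_T^{-1}A_T-I\in S^{-\mu}$, whose radial-radial entry vanishes. Each second-order term thus contains a tangential derivative, which is $s^{-1}$ times a combination of the fields $\mathcal J$.

By (B.1), $E_T$ is then a combination of the operators $\partial_l\mathcal J$, $\partial_l$ and $1$, with coefficients bounded in $S^{-1-\mu'}$ uniformly in $T$. The same holds for the original coefficients.

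The fields $\mathcal J$ commute with $\Delta$ and preserve the symbol classes. The commutator $[\mathcal J^\kappa,E_T]$ is a combination of the operators $\partial_l\mathcal J^{\kappa'}$ and $\mathcal J^{\kappa'}$, $|\kappa'|\le|\kappa|$, with coefficients in $S^{-1-\mu'}$.

Let $u_T$ be the Sommerfeld solution for the coefficients (4.2) and the source $f$. Fix an integer $j$, and consider the vector

$$z:=\big(\mathcal J^\kappa(1-\chi_R)u_T\big)_{|\kappa|\le j}.$$

Its components are outgoing, by the far-field expansion. Their sources are bounded by $Cs^{-1-\mu'}(|z|+|\nabla z|)$, with $C$ independent of $R$ and $T$, plus terms supported in $\{R\le r\le2R\}$. The latter are bounded uniformly in $T$, by interior regularity and the proof of Theorem 4.1. Lemma 4.2 gives

$$\|z\|_{\rm rad}\le C_R+C'R^{\varepsilon+\nu-\mu'}\|z\|_{\rm rad}.$$

We fix $R$ large and let $T\to\infty$. This shows that every $\mathcal J^\kappa u$ has a finite norm $\|\cdot\|_{\rm rad}$ near infinity.

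B.3. **Radial regularity.** Let $\psi:=s^{(d-1)/2}e^{-iks}u$, which is $u/g$ for large $s$. By the structure found in Section B.2,

$$\psi''+2ik\psi'=h:=E_0\psi+E_1\psi', \tag{B.2}$$

where $E_0$ and $E_1$ are polynomials in the fields $\mathcal J$ with coefficients in $S^{-1-\mu'}$.

We write $w\in\mathcal H^t$ if, for all $\kappa$, the function $s^t\mathcal J^\kappa w$ is square integrable near infinity for the measure $s^{-1}ds\,d\hat x$. Section B.2 shows that $\psi\in\mathcal H^{-\varepsilon}$ and $\psi'\in\mathcal H^\nu$. By differentiating (B.2), we get $\psi^{(j)}\in\mathcal H^\nu$ for all $j\ge1$. We claim that

$$\psi^{(j)}\in\mathcal H^{j-\varepsilon+\mu'}\qquad\text{for all }j\ge1. \tag{B.3}$$

We argue by induction on $j$, so that $\psi^{(l)}\in\mathcal H^{l-\varepsilon}$ for $0\le l<j$. Suppose that $\psi^{(j)}$ and $\psi^{(j+1)}$ belong to $\mathcal H^t$ for some $0<t\le j-\varepsilon$. This is the case for $t=\nu$. Leibniz' rule gives

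$$h^{(j)}\in\mathcal H^{t+\mu'+1},\qquad h^{(j-1)}\in\mathcal H^{t+\mu'}.$$

No nonzero function $c(\hat x)e^{-2iks}$ belongs to $\mathcal H^t$. The $j$-th derivative of (B.2) therefore yields

$$\psi^{(j+1)}(s)=-\int_s^\infty e^{2ik(s'-s)}h^{(j)}(s')\,ds' .$$

By Hardy's inequality, $\psi^{(j+1)}\in\mathcal H^{t+\mu'}$. Then $2ik\psi^{(j)}=h^{(j-1)}-\psi^{(j+1)}$ belongs to $\mathcal H^{t+\mu'}$ as well. After finitely many repetitions we may take $t=j-\varepsilon$, and one more gives (B.3).

Finally, we apply Sobolev's embedding in the variables $(\log s,\hat x)$. By (B.3),

$$|(s\partial_s)^j\mathcal J^\kappa\psi|\lesssim s^{\varepsilon-\mu'}\qquad\text{for all }j\ge1\text{ and all }\kappa .$$

Since $\varepsilon<\mu'$, integrating the case $j=1$ shows that $\mathcal J^\kappa\psi$ is bounded. Hence $\psi\in S^0$. □
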